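\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Lold}{\Lambda_{\mathrm{old}}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\WF}{WF}

\begin{document}
\title[Nonlinear responses from Duhamel's formula]{Nonlinear responses at an interface from Duhamel's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Hoop, Uhlmann and Wang proved that two conormal waves emit a new wave when they meet on a hypersurface where the coefficient of a quadratic nonlinearity is singular. We give a short proof that uses no paired Lagrangian distributions. We solve the wave equation by Duhamel's formula and geometrical optics, and regard the time of emission as a phase variable. The new wave is then one oscillatory integral, from which its location, order and principal symbol can be read off.
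\end{abstract}

\maketitle

\section{Introduction}

Fix a Riemannian metric $g$ on $\R^3$ with positive Laplacian $\Delta_g$, and put $P=\p_t^2+\Delta_g$. This note concerns small solutions
\begin{equation}\label{eqexp}
u=\eps(v_1+v_2)+\eps^2w+o(\eps^2)
\end{equation}
of the semilinear equation
\begin{equation}\label{eqsem}
Pu+a(t,x)u^2=0\quad\text{in } M=(0,T)\times\R^3 .
\end{equation}
The incident waves $v_1,v_2$ are conormal to characteristic hypersurfaces $S_1,S_2$, and $a$ is conormal to a non-characteristic hypersurface $S_0$, the interface. De Hoop, Uhlmann and Wang \cite[Theorem 4.3]{DUW} showed that the nonlinear response $w$ contains a new Lagrangian wave, issuing from the curve $S_0\cap S_1\cap S_2$, and they computed its order. We reprove their result as Theorem \ref{main} below.

With smooth coefficients it takes three waves to create a new one; see Bony \cite{Bo}, Melrose and Ritter \cite{MR}, and the examples of Rauch and Reed \cite{RR} and Beals \cite{Bea}. Kurylev, Lassas and Uhlmann \cite{KLU} and Lassas, Uhlmann and Wang \cite{LUW} applied such interactions to inverse problems. These two papers and \cite{DUW} analyze the new wave with paired Lagrangian distributions, through the parametrix of Melrose and Uhlmann \cite{MU} and the product and composition theorems of Greenleaf and Uhlmann \cite{GU}. Chen, Lassas, Oksanen and Paternain \cite{CLOP} give a detailed account of that parametrix. S\'a Barreto and Wang \cite{SW} and S\'a Barreto \cite{SB} treat the full solution for smoother waves, using Beals' spaces and the theorems of Bony and Melrose--Ritter.

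A paired Lagrangian distribution describes a wave both on its source and away from it. The theorem concerns only the second region, and there much less is needed. Localize the source to a short time interval and write the solution as a Duhamel integral $\int_{r<t}W(t;r)\,dr$. Once the source is off, the constraint $r<t$ is void, and $r$ becomes an ordinary phase variable. The phase is non-degenerate because two independent light-like covectors are never orthogonal. This replaces all three results quoted from \cite{MU,GU}. We also do not need the order of $v_i^2$, the reflected directions, or any assumption on conjugate points.

The ingredients are classical, and only their use to shorten the proof is claimed here. The geometrical optics construction is due to Lax \cite{Lax}. Half-line integrals of Duhamel type are the model distributions of \cite{MU}, and turning a variable of integration into a phase variable is how H\"ormander composes Fourier integral operators. The conclusion of Proposition \ref{emit} is known: it follows from \cite[Prop.~2.1]{GU}, or from the description in \cite[Section 6.5]{DH} of the difference of the retarded and advanced solutions. We use neither. The conic cutoff in Lemma \ref{source} comes from \cite{LUW,DUW}.

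Section \ref{sec-lin} solves the linear equation with a localized conormal source. Section \ref{sec-non} states and proves the theorem.

\section{The linear wave equation and conormal sources}\label{sec-lin}

Let $p=-\tau^2+|\xi|_g^2$ be the principal symbol of $P$, $H_p$ its Hamilton field and $\Sigma=\{p=0\}\subset T^*\R^4\setminus0$. Bicharacteristics always lie in $\Sigma$ and are parametrized by $t$. As in \cite{DUW}, $Q$ is the causal inverse of $P$; we take $g$ complete so that it exists \cite{BGP}. A distribution $u$ is \emph{smooth at} a covector $\rho$ if $\rho\notin\WF(u)$. It lies in $I^\mu(L)$ \emph{at} $\rho$ if it differs from an element of $I^\mu(L)$ by a distribution smooth at $\rho$.

We use three textbook facts.
\begin{enumerate}
\item[(A)] $\WF(u)\setminus\Sigma\subset\WF(Pu)\subset\WF(u)$. A bicharacteristic segment that misses $\WF(Pu)$ is either contained in $\WF(u)$ or disjoint from it \cite[Theorem 26.1.1]{Ho}.
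\item[(B)] Let $\phi(t,x,\theta)$, $\theta\in\R^N$, be a non-degenerate phase function parametrizing a Lagrangian $L$, and let $b\in S^k$. Then $\int e^{i\phi}b\,d\theta\in I^{k+N/2-1}(L)$. Its principal symbol is the restriction of $b$ to $\{\p_\theta\phi=0\}$, times a non-vanishing homogeneous factor. It is smooth if that set misses the support of $b$ \cite[Section 25.1]{Ho}.
\item[(C)] If $L\subset\Sigma$ and $U\in I^\nu(L)$, then $PU\in I^{\nu+1}(L)$, with principal symbol $(i^{-1}\mathcal L_{H_p}+p_{\mathrm{sub}})\sigma(U)$. Here $\mathcal L$ is the Lie derivative and $p_{\mathrm{sub}}$ the subprincipal symbol \cite[Theorem 25.2.4]{Ho}.
\end{enumerate}

Fact (C) serves only to carry a free wave to later times, by the following standard argument; compare \cite[Section 5.3]{DH}.

\begin{lemma}\label{carry}
Let $\gamma|_{[t_1,t_2]}$ be a bicharacteristic segment in a conic Lagrangian $L\subset\Sigma$, along which $Pu$ is smooth. If $u\in I^\mu(L)$ at $\gamma(t_1)$, then $u\in I^\mu(L)$ at $\gamma(t_2)$.
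\end{lemma}

\begin{proof}
Take $u_0\in I^\mu(L)$ with $u-u_0$ smooth at $\gamma(t_1)$. Fix a conic tube of bicharacteristics in $L$ around the segment, so thin that $Pu_0$ is smooth on an initial piece of it. We integrate the ordinary differential equation in (C) along the tube with zero initial values. This gives successively $u_k\in I^{\mu+1-k}(L)$, $k\ge1$, smooth on that initial piece, such that $P(u_0+\dots+u_k)$ has order $\mu+1-k$ in the tube. Let $U\sim\sum u_k$. Then $P(u-U)$ is smooth along the segment and $u-U$ is smooth at $\gamma(t_1)$. Apply (A).
\end{proof}

Now let $y=(y_0,y_1,y_2)$ be real functions with independent differentials near a point $q=(t_0,x_0)$, with $y(q)=0$. Put
\[
\Gamma=\{y=0\},\qquad \psi(t,x,\eta)=\eta\cdot y(t,x),\quad \eta\in\R^3 .
\]
Suppose that $\rho=(q,\eta^0\cdot dy)$ lies in $\Sigma$ and that
\begin{equation}\label{eqtrans}
H_p\,y_1(\rho)\neq0 .
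\end{equation}
Let $\gamma$ be the bicharacteristic with $\gamma(t_0)=\rho$. By \eqref{eqtrans}, $N^*\Gamma$ is transversal to $\Sigma$ at $\rho$, and nearby bicharacteristics cross $\{y_1=0\}$ just once near $q$. Hence the bicharacteristics through a small conic neighborhood of $\rho$ in $N^*\Gamma\cap\Sigma$ sweep out a conic Lagrangian $L_\rho$.

\begin{prop}\label{emit}
Fix $t_*>t_0$. Let $c(t,x,\eta)\in S^m$ vanish for $|\eta|\le1$ and be supported in a sufficiently small conic neighborhood of $(q,\eta^0)$, and let
\begin{equation}\label{eqF}
F(t,x)=\int_{\R^3}e^{i\psi(t,x,\eta)}c(t,x,\eta)\,d\eta .
\end{equation}
Then $QF\in I^{m-1}(L_\rho)$ at $\gamma(t_*)$. If $|c(q,\lambda\eta^0)|\gtrsim\lambda^m$ for large $\lambda$, then $\gamma(t_*)\in\WF(QF)$.
\end{prop}

\begin{proof}
\emph{Step 1: the wave emitted at time $r$.}
Write $p=-h_+h_-$ with $h_\pm=\tau\mp|\xi|_g$. By symmetry we may assume $h_+(\rho)=0$, so that $h_-(\rho)\ne0$. Since $\rho$ is light-like, $d_x\psi\neq0$ near $(q,\eta^0)$. So for $t,r$ in a small interval $J$ around $t_0$, and $(x,\eta)$ conically near $(x_0,\eta^0)$, we can solve
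\begin{equation}\label{eqeik}
\p_t\phi_\pm=\pm|d_x\phi_\pm|_g,\qquad \phi_\pm|_{t=r}=\psi(r,x,\eta).
\end{equation}
For $\phi=\phi_\pm(t,x;r,\eta)$ we have
\[
P(e^{i\phi}b)=e^{i\phi}\big(2i\,\p_t\phi\,Xb+i(P\phi)b+Pb\big),\qquad X=\p_t-\frac{\nabla_g\phi}{\p_t\phi}.
\]
The integral curves of $X$ are the \emph{rays}, and $d_{t,x}\phi$ lifts them to bicharacteristics. Starting from $b_\pm^{-1}=0$, define $b^k_\pm\in S^{m-1-k}$ by integrating $(2i\,\p_t\phi\,X+iP\phi)b^k_\pm=-Pb_\pm^{k-1}$ along the rays, with the following values at $t=r$:
\[
b^0_\pm=\pm\frac{c}{2i|d_x\psi|_g},\qquad
b^k_\pm=\mp\frac{\p_t(b_+^{k-1}+b_-^{k-1})}{2i|d_x\psi|_g}\quad(k\geq1).
\]
If $J$ and the support of $c$ are small, the rays from that support stay where $\phi_\pm$ is defined. Let $b_\pm\sim\sum_k b^k_\pm$ and
\[
W(t,x;r)=\sum_\pm\int e^{i\phi_\pm}b_\pm\,d\eta .
\]
Then $PW=0$, $W|_{t=r}=0$ and $\p_tW|_{t=r}=F(r,\cdot)$, modulo functions smooth in all variables.

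\emph{Step 2: Duhamel's formula.}
The distribution $\int_{r<t}W\,dr$ vanishes before $F$ is switched on, and $P$ maps it to $F$ modulo $C^\infty$. By (A) it equals $QF$ modulo $C^\infty$ for $t\in J$. Fix $t_1\in J$ with $t_0<t_1<t_*$, and take $c$ supported in $\{t<t_1\}$. For $t$ near $t_1$ the constraint $r<t$ is void, so
\begin{equation}\label{eqduh}
QF=\sum_\pm\iint e^{i\phi_\pm(t,x;r,\eta)}\,b_\pm(t,x;r,\eta)\,dr\,d\eta \quad\text{modulo } C^\infty .
\end{equation}
In the homogeneous variables $\theta=(r|\eta|,\eta)\in\R^4$, each term is an oscillatory integral with amplitude $|\eta|^{-1}b_\pm\in S^{m-2}$.

\emph{Step 3: the phase.}
Differentiating the eikonal equation in the parameters gives $X\p_\eta\phi=0$ and $X\p_r\phi=0$. So these derivatives can be computed at time $r$, from the initial condition in \eqref{eqeik}. If the ray through $(t,x)$ is at $x'$ at time $r$, we get
\begin{equation}\label{eqcrit}
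\p_\eta\phi_\pm=y(r,x'),\qquad
\p_r\phi_\pm=\p_t\psi\mp|d_x\psi|_g=h_\pm\big(d\psi(r,x',\eta)\big).
\end{equation}
We use $(t,r,x',\eta)$ as coordinates. Since $h_-(\rho)\ne0$, the term of \eqref{eqduh} with $\phi_-$ has no critical points and is smooth.

The phase $\phi_+$ is critical exactly when $(r,x')\in\Gamma$ and $d\psi(r,x',\eta)\in\Sigma$. In that case $d_{t,x}\phi_+=d\psi$ at time $r$, so $\phi_+$ parametrizes $L_\rho$. It is non-degenerate. Indeed, $y_0,y_1,y_2$ have independent differentials and do not involve $\eta$, while
\[
\p_{\eta_1}h_+(d\psi)=H_{h_+}y_1=-h_-^{-1}H_p\,y_1\neq0
\]
on the critical set, by \eqref{eqtrans}. Now (B), with $N=4$ and $k=m-2$, gives $QF\in I^{m-1}(L_\rho)$ at $\gamma(t_1)$.

Finally, $b^0_+$ solves a homogeneous linear equation along the rays. It therefore equals $c(r,x',\eta)$ times a non-vanishing function homogeneous of degree $-1$. The lower bound on $c$ thus makes the principal symbol non-zero at $\gamma(t_1)$, so $\gamma(t_1)\in\WF(QF)$. Lemma \ref{carry} and (A) carry both conclusions from $t_1$ to $t_*$.
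\end{proof}

\section{The nonlinear responses}\label{sec-non}

We work in the setting of \cite[Section 4]{DUW}. The hypersurfaces $S_0,S_1,S_2$ are closed in $M$, with $N^*S_1,N^*S_2\subset\Sigma$ and $N^*S_0\cap\Sigma=\emptyset$. They meet transversally: their local defining functions $y_0,y_1,y_2$ have independent differentials wherever two or three of them vanish. The intersections are denoted by $S_{01},S_{02},S_{12},S_{012}$. We assume
\begin{equation}\label{eqhyp}
\begin{gathered}
a\in I^{\mu_0}(N^*S_0)\cap L^\infty,\\
v_j\in I^{\mu_j}(N^*S_j),\quad \mu_j<-1,\quad Pv_j=0\qquad(j=1,2).
\end{gathered}
\end{equation}
Let $u$ be a family of solutions of \eqref{eqsem} in $L^4(M)$ with the expansion \eqref{eqexp}, the remainder being $o(\eps^2)$ in $L^4(M)$. Put $v=v_1+v_2$. Since $\mu_j<-1$, we have $v\in L^2_{\loc}$, and $u/\eps\to v$ in $L^2_{\loc}$. Dividing \eqref{eqsem} by $\eps^2$ and letting $\eps\to0$ gives
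\begin{equation}\label{eqw}
Pw=f,\qquad f=-av_1^2-av_2^2-2av_1v_2 .
\end{equation}

This determines $w$ only up to a free wave, and \cite[(4.3)]{DUW} selects the causal solution $w=Qf$. All we need from that choice is that no further waves enter from the past:
\begin{equation}\label{eqcausal}
\begin{gathered}
\text{if a bicharacteristic $\gamma$ is not contained in $N^*S_1\cup N^*S_2$,}\\
\text{then $w$ is smooth at $\gamma(t)$ for all small $t>0$.}
\end{gathered}
\end{equation}
A causal solution satisfies this when the time interval begins before its source is switched on.

Let $\La_1,\La_2,\La$ be the forward flow-outs of $N^*S_{01}\cap\Sigma$, $N^*S_{02}\cap\Sigma$ and $N^*S_{012}\cap\Sigma$, initial points included. The transmitted and reflected waves live on
\[
\Lold=N^*S_1\cup N^*S_2\cup\La_1\cup\La_2 .
\]
This set is invariant under the forward flow, since $N^*S_1$ and $N^*S_2$ are unions of bicharacteristics. We call a covector $\eta\cdot dy\in N^*S_{012}\cap\Sigma$ \emph{mixed} if $\eta_0\eta_1\eta_2\neq0$.

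Two independent light-like covectors are never orthogonal. This has three consequences.
\begin{enumerate}
\item[(G1)] For $j=1,2$, we have $H_p\,y_j\ne0$ at every point of $\Sigma\setminus N^*S_j$ over $S_j$. So a bicharacteristic outside $N^*S_1\cup N^*S_2$ lies over $S_1\cup S_2$ only at a discrete set of times, and \eqref{eqtrans} holds at mixed covectors.
\item[(G2)] On $S_{12}$ we have $p(\eta_1dy_1+\eta_2dy_2)=\kappa\eta_1\eta_2$ with $\kappa\ne0$. So $N^*S_{12}\cap\Sigma\subset N^*S_1\cup N^*S_2$, and every point of $N^*S_{012}\cap\Sigma$ is mixed or lies in $\Lold$.
\item[(G3)] There are mixed covectors over every point of $S_{012}$. Indeed,
\[
p(dy_0+\eta_1dy_1+\eta_2dy_2)=(\alpha+\beta_1\eta_1)+(\beta_2+\kappa\eta_1)\eta_2,\qquad \alpha=p(dy_0)\ne0 .
\]
Choose $\eta_1\neq0$ so that neither bracket vanishes, and solve for $\eta_2$.
\end{enumerate}

\subsection{Singularities in $f$}

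Near $q\in S_{012}$ write $v_0=a$ and, by \cite[Theorem 18.2.8]{Ho},
\[
v_j=\int_\R e^{iy_j\eta_j}b_j(t,x,\eta_j)\,d\eta_j,\qquad b_j\in S^{\mu_j+1/2},\quad j=0,1,2 .
\]
The principal symbol of $v_j$ is \emph{non-vanishing} at $q$ if $|b_j(q,\eta_j)|\gtrsim|\eta_j|^{\mu_j+1/2}$ for large $|\eta_j|$. Set $m=\mu_0+\mu_1+\mu_2+\frac32$.

\begin{lemma}\label{source}
\textup{(i)} $\WF(f)$ is contained in the union of the conormal bundles of $S_0$, $S_1$, $S_2$, $S_{01}$, $S_{02}$, $S_{12}$ and $S_{012}$. In particular, every point of $\WF(f)\cap\Sigma$ is mixed or lies in $\Lold$.

\textup{(ii)} Let $\rho=(q,\eta^0\cdot dy)$ be mixed. There is $F$ of the form \eqref{eqF} such that $f-F$ is smooth at $\rho$. Its amplitude $c\in S^m$ is supported in an arbitrarily small conic neighborhood of $(q,\eta^0)$, and equals $-2b_0b_1b_2$ for large $\eta$ in a smaller one.
\end{lemma}

\begin{proof}
(i) Let $j=1$ or $2$, and take $y_j$ as one of four coordinates. Since $\mu_j<-1$, all derivatives of $v_j$ in the other three lie in $L^2_{\loc}$. By the Leibniz rule the same derivatives of $v_j^2$ lie in $L^1_{\loc}$, so $\WF(v_j^2)\subset N^*S_j$.

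If no covectors from $\WF(u_1)$ and $\WF(u_2)$ sum to zero, then $\WF(u_1u_2)$ is contained in the union of these two sets and their fiberwise sum \cite[Theorem 8.2.10]{Ho}. This product is sequentially continuous, so mollification shows that it is the pointwise product in our case. By transversality it applies to each term of \eqref{eqw}, which gives the first claim. The second follows from (G2).

(ii) The same rule shows that $av_1^2$ and $av_2^2$ are smooth at $\rho$, because $\eta^0_1\eta^0_2\neq0$. Truncating the three integrals for $v_0,v_1,v_2$ and passing to the limit, we have near $q$
\[
av_1v_2=\int_{\R^3}e^{i\psi}\,b_0b_1b_2\,d\eta .
\]
Let $\chi\in S^0$ vanish for $|\eta|\le1$, be supported in the given neighborhood, and equal $1$ for large $\eta$ in a smaller one. We may assume that each $|\eta_j|$ is comparable to $|\eta|$ on its support. Then $c=-2\chi b_0b_1b_2\in S^m$.

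All $(t,x)$-derivatives of the remaining amplitude $(1-\chi)b_0b_1b_2$ are $O(\langle\eta\rangle^K)$, with a fixed $K$. Cut off its integral near $q$ and take the Fourier transform in coordinates $(y_0,\dots,y_3)$. By integration by parts, the value at $\zeta\in\R^4$ is bounded for every $N$ by
\[
C_N\int_E\langle\zeta-(\eta,0)\rangle^{-N}\langle\eta\rangle^K\,d\eta,
\]
where $E$ omits all large $\eta$ in a cone around $\eta^0$. For $\zeta$ in a narrow cone around $(\eta^0,0)$ we have $\langle\zeta-(\eta,0)\rangle\gtrsim|\zeta|+|\eta|$ on $E$. So the transform decreases rapidly there.
\end{proof}

\subsection{Singularities in $w$}

A bicharacteristic may meet $N^*S_{012}$ more than once, so several sheets $L_\rho$ of $\La$ may pass through one point. There $I^\mu(\La)$ means finite sums of elements of the spaces $I^\mu(L_\rho)$. Where $\La$ is a submanifold, this is the usual space.

\begin{theorem}[de Hoop, Uhlmann and Wang]\label{main}
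Let $w$ be the nonlinear response in \eqref{eqexp}, under the assumptions of this section. Away from $S_{01}$, $S_{02}$, $S_{12}$ and $S_{012}$ the following hold.
\begin{enumerate}
\item $\WF(w)\subset N^*S_0\cup\Lold\cup\La$.
\item At every point of $\La\setminus\Lold$ we have $w\in I^\mu(\La)$, where $\mu=\mu_0+\mu_1+\mu_2+\frac12$.
\item Suppose that $S_{012}\neq\emptyset$ and that the principal symbols of $a,v_1,v_2$ are non-vanishing there. Then $\WF(w)$ meets the flow-out of $N^*S_{012}\cap\Sigma$. More precisely, if $\gamma(t_0)$ is mixed and $\delta>0$ is small, at least one of $\gamma(t_0\pm\delta)$ lies in $\WF(w)$. Moreover, $\WF(w)$ meets $\La\setminus\Lold$ whenever this set is non-empty.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Off $\Sigma$, the inclusion follows from (A) and Lemma \ref{source}(i). If $\gamma(t_*)\in\Sigma\setminus(\Lold\cup\La)$, then $\gamma|_{(0,t_*]}$ misses $\WF(f)$ by the same lemma. So $w$ is smooth at $\gamma(t_*)$ by \eqref{eqcausal} and (A).

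(2) Let $\gamma(t_*)\in\La\setminus\Lold$. By \eqref{eqcausal} and (G1), choose $t_-<t_*$ such that $w$ is smooth at $\gamma(t_-)$ and $\gamma(t_-)\notin N^*S_{012}$. The segment $\gamma|_{[t_-,t_*]}$ misses $\Lold$. By (G1) and (G2) it meets $N^*S_{012}$ in finitely many points $\rho_1,\dots,\rho_k$, all of them interior and mixed, and $f$ is smooth at its other points.

Lemma \ref{source}(ii) gives a source $F_l$ for each $\rho_l$. We take their supports in disjoint subintervals of $(t_-,t_*)$. Since $\WF(F_l)\subset N^*S_{012}$, the distribution $f-\sum F_l$ is smooth along the whole segment. Each $QF_l$ vanishes near $t=t_-$. Hence, by (A),
\begin{equation}\label{eqsum}
w-\sum_{l=1}^kQF_l\quad\text{is smooth at }\gamma(t_*).
\end{equation}
By Proposition \ref{emit}, $QF_l\in I^{m-1}(L_{\rho_l})$ at $\gamma(t_*)$, and $m-1=\mu$.

(3) Let $\gamma(t_0)$ be mixed; such covectors exist by (G3). By (G1), for small $\delta$ the segment $\gamma|_{[t_0-\delta,t_0+\delta]}$ lies over $S_1\cup S_2$ only at $t_0$. So it meets $\WF(f)$ at most there, and its endpoints are away from the four intersections. Suppose that $w$ is smooth at $\gamma(t_0-\delta)$. Then the argument for \eqref{eqsum} applies with $k=1$ and $t_*=t_0+\delta$. As $c=-2b_0b_1b_2$ satisfies the lower bound in Proposition \ref{emit}, we get $\gamma(t_0+\delta)\in\WF(w)$.

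Finally, suppose that $\gamma$ contains a point of $\La\setminus\Lold$. By \eqref{eqcausal} and the alternative just proved, $\gamma(t)$ is not mixed for small $t$. So there is a first mixed point $\gamma(t_0)$, and it lies outside $\Lold$. By (1), $w$ is smooth at $\gamma(t_0-\delta)$, hence $\gamma(t_0+\delta)\in\WF(w)$. This point is in $\La\setminus\Lold$, because $\gamma$ can enter $\Lold$ only over $S_1\cup S_2$.
\end{proof}

\begin{remark}
Theorem \ref{main} is worded differently from \cite[Theorem 4.3]{DUW} in two respects.

First, $N^*S_0$ is missing from (1) there, and it cannot be dropped. At a point of $S_0\setminus(S_1\cup S_2)$ where $a$ is singular and $v\ne0$, the source $f$ is singular, and hence so is $w$. The printed inclusion does hold on $\Sigma$, and away from $S_0$.

Second, no direction is specified for the flow-outs in \cite{DUW}. If they are taken in both directions, the three statements there follow from ours. If they are taken forward, (1) and (2) are as above, and $\La\cap\WF(w)\neq\emptyset$ follows as soon as (2) is not vacuous. By (G1) this is automatic in the short-time situation considered in \cite{DUW}, since a bicharacteristic through a mixed covector stays off $S_1\cup S_2$ just before and after it. If reflected waves were to refocus so as to cover all of $\La$, we assert only the alternative in (3).
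\end{remark}

\end{document}
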